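\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\w{{\mathbf w}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}

\begin{document}

\title{The minimum number of $F$-edges for every graph $F$\\ and a symmetrization to two cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed graph $F$ and every edge density above the Tur\'an density of $F$, we determine asymptotically how few edges of a graph can lie in copies of $F$.
For color-critical $F$ we do this also at one edge above the Tur\'an number.
The proofs rest on a symmetrization theorem, which shows that two graphs can be symmetrized simultaneously onto the union of two cliques.
\end{abstract}

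\section{Graphs with few $F$-edges}

Erd\H os, Faudree and Rousseau~\cite{EFR92} proved that in an $n$-vertex graph with more than $n^2/4$ edges at least $2\lfloor n/2\rfloor+1$ edges lie in triangles, and $\Omega(n^2)$ edges lie in cycles of any fixed odd length at least five.
The same question can be asked for any graph $F$ and any number of edges.
An edge of $G$ is an \emph{$F$-edge} if it belongs to a copy of $F$ in $G$.
Let $h(n,e,F)$ be the least number of $F$-edges in a graph with $n$ vertices and $e$ edges.

F\"uredi and Maleki~\cite{FM17} determined $h(n,e,K_3)$ up to an error of $3n/2$, and Gruslys and Letzter~\cite{GL18} found its exact value for large $n$.
Grzesik, Hu and Volec~\cite{GHV19} used flag algebras to settle the case of longer odd cycles with $e=\lfloor n^2/4\rfloor+1$.
An asymptotic solution for $3$-chromatic $F$ was announced in~\cite{FM17} (see~\cite{FMms}).
The case $\chi(F)\geq 4$ was posed as an open problem there, and again in~\cite{GHV19}.
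Here we give an asymptotic solution for all $F$.

The edges that are not $F$-edges form an $F$-free graph, so $h(n,e,F)=e-o(n^2)$ if $F$ is bipartite.
From now on $F$ is a fixed graph without isolated vertices, and
\[
\chi(F)=r+1\geq 3,\qquad \pi_r:=\frac{r-1}{2r}.
\]
The $r$-partite Tur\'an graph $T_r(n)$ has $t_r(n)=\pi_rn^2-O(1)$ edges, and $h(n,e,F)=0$ for $e\leq t_r(n)$.

We first describe the constructions.
Let $H$ be a graph, possibly with loops.
Call an edge of $H$ \emph{red} if some homomorphism $F\to H$ maps an edge of $F$ onto it, and \emph{blue} otherwise.
A \emph{weighting} of $H$ is a non-negative vector $\y=(y_v)_{v\in V(H)}$ with sum $1$.
Put
\[
f(H,\y):=\sum_{uv\in E(H),\ u\neq v}y_uy_v+\frac12\sum_{v\text{ looped}}y_v^2,
\qquad
f^*(H,\y):=\sum_{uv\text{ blue}}y_uy_v .
\]
In the \emph{blow-up} of $(H,\y)$ on $n$ vertices, each $v$ becomes a set of $y_vn$ vertices (rounded up or down).
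This set is a clique if $v$ has a loop and is independent otherwise, and the other edges of $H$ become complete bipartite graphs.
The blow-up has $f(H,\y)n^2+O(n)$ edges, and at least $f^*(H,\y)n^2-O(n)$ of them are not $F$-edges.

A \emph{pattern} is a graph whose vertex set is partitioned into two cliques $S$ and $L$ so that
\begin{itemize}
\item $|S|\leq r$,
\item no $r+1$ vertices of $L$ have the same neighborhood in $S$, and
\item there is at most one loop, and it is in $L$.
\end{itemize}
A pattern has at most $r+r2^r$ vertices, so there are finitely many patterns.
For $\pi_r<\lambda\leq 1/2$ define
\begin{equation}\label{eq:phi}
\varphi_F(\lambda):=\max\{f^*(P,\y): P\text{ is a pattern and }f(P,\y)\geq\lambda\}.
\end{equation}
Our main result says that blow-ups of patterns are asymptotically optimal.

\begin{theorem}\label{thm:main}
For every graph $F$ with $\chi(F)=r+1\geq3$ there is an $\eps>0$ such that
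\[
h(n,e,F)=e-\varphi_F(e/n^2)\,n^2+O(n^{2-\eps})
\]
holds uniformly for $\pi_rn^2+n^{2-\eps}\leq e\leq\binom n2$.
\end{theorem}

The graph $F$ enters~\eqref{eq:phi} only through the colors of the edges of the patterns.
So only finitely many functions $\varphi_F$ occur for each chromatic number.
By Tarski's quantifier elimination~\cite{Tarski}, $\varphi_F$ is piecewise algebraic and can be computed from $F$.

In several cases~\eqref{eq:phi} can be solved by hand.
Let $p\geq0$, $s\geq 1$ and $p+s=r$.
In the pattern $P_{p,s}$ the clique $L$ consists of a looped vertex and $p$ other vertices, and $S$ consists of $s$ vertices which are joined to these $p$ vertices but not to the looped one.
The blow-ups of $P_{1,1}$ are the graphs used for triangles in~\cite{FM17}, and $P_{r-1,1}$ is their analogue for cliques suggested in~\cite{GL18}.
The function that belongs to $P_{p,s}$ is
\[
g_{p,s}(\lambda):=\max_{t>1}\frac{1-2\lambda-1/\Lambda_{p,s}(t)}{2(t-1)},
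\qquad\text{where}\quad \Lambda_{p,s}(t):=pt^2+\Bigl(1-\frac1s\Bigr)t+1 .
\]

\begin{theorem}\label{thm:explicit}
If $F$ is connected, then $g_{0,r}\leq\varphi_F\leq g_{r-1,1}$ on the interval $(\pi_r,1/2)$. Moreover, on this interval,
\begin{enumerate}
\item[\rm(a)] $\varphi_F=g_{0,r}$ if $F$ has an induced path on five vertices which all have degree two in $F$;
\item[\rm(b)] $\varphi_F=g_{r-1,1}$ if the neighborhood of every vertex of $F$ has chromatic number $r$, for instance if $F$ is complete multipartite;
\item[\rm(c)] $\varphi_F=g_{1,2}$ if $F$ is a wheel whose rim is an odd cycle of length at least five.
\end{enumerate}
\end{theorem}

The next theorem explains why the general answer is a finite maximum: a closed formula for all $F$ would tell us which finite projective planes exist.
Let $q\geq2$ and $r=q^2+q+1$.
The graph $F_q$ consists of $K_{r+1}$ and two further disjoint edges $x_1x_2$ and $x_3x_4$ on new vertices, where $x_1$ is joined to $q+2$ vertices of the clique, and $x_3,x_4$ are joined to the same two vertices of the clique.
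Its chromatic number is $r+1$.

\begin{theorem}\label{thm:plane}
Fix any $\lambda\in(\pi_r,1/2)$, and let $c_0$ be the smaller root of $2c-\bigl(3+\frac{q-1}{r}\bigr)c^2=1-2\lambda$.
Then $\varphi_{F_q}(\lambda)\leq\pi_rc_0^2$, with equality if and only if there is a projective plane of order $q$.
\end{theorem}

Finally we return to the setting of~\cite{EFR92}.
An edge or a vertex of $F$ is \emph{critical} if its deletion lowers the chromatic number, and $F$ is \emph{color-critical} if it has a critical edge.
An edge is \emph{dominating} if every other vertex is adjacent to at least one of its ends.
Put $\sigma_F:=(r-1)/r^2$ if all critical edges of $F$ are dominating.
Otherwise put $\sigma_F:=\pi_r/r^2$ if the non-neighbors of each critical vertex form an independent set, and $\sigma_F:=0$ in the remaining case.
Let $\varphi_F^+:=\lim_{\lambda\downarrow\pi_r}\varphi_F(\lambda)$.

\begin{theorem}\label{thm:threshold}
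For every color-critical graph $F$ we have
\[
h(n,t_r(n)+1,F)=\bigl(\pi_r-\max\{\varphi_F^+,\sigma_F\}+o(1)\bigr)n^2 .
\]
\end{theorem}

For example, the wheels in Theorem~\ref{thm:explicit}(c) have $\sigma_F=0$, and the minimum is $(0.2459\ldots+o(1))n^2$.
For odd cycles of length at least seven we recover the coefficient $2/9$ of~\cite{GHV19}.

Section~\ref{sec:sym} contains the symmetrization theorem.
In Section~\ref{sec:weighted} it is used to reduce an arbitrary weighted graph to a pattern, and Theorem~\ref{thm:main} follows in Section~\ref{sec:main}.
Theorems~\ref{thm:explicit} and~\ref{thm:plane} are proved in Section~\ref{sec:explicit}, and Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}.
Some open problems are collected in Section~\ref{sec:further}.

\section{Symmetrization to two cliques}\label{sec:sym}

The graphs in this section have no loops.
Motzkin and Straus~\cite{MS65}, in a continuous form of an argument of Zykov~\cite{Zykov49}, showed that any weighting of $G$ can be moved onto a clique without decreasing $f(G,\cdot)$.
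F\"uredi and Maleki~\cite{FM17} showed that, given $d$ subgraphs $G_i$ of $G$, it can be moved onto a set with independence number at most $d$ without decreasing any $f(G_i,\cdot)$.
For $d=2$ we improve this to a union of two cliques.
Like them, we consider a smallest support. The new ingredient is a second order condition, Claim~\ref{cl:concave}.

Given spanning subgraphs $G_1,G_2$ of $G$ and a weighting $\y$, let $A_i$ be the adjacency matrix of $G_i$ and let $d_i(v):=(A_i\y)_v$.
Adjacency always refers to $G$.

\begin{theorem}\label{thm:sym}
For every weighting $\x$ of $G$ there is a weighting $\y$ with $f(G_i,\y)\geq f(G_i,\x)$ for $i=1,2$, whose support $K$ is a clique or can be partitioned into two cliques $L$ and $S$.
Moreover, if $K$ is not a clique, then the partition and a number $\mu>0$ can be chosen so that the following hold with $Q:=A_1+\mu A_2$.
\begin{enumerate}
\item[\rm(a)] $d_1+\mu d_2$ is constant on $K$.
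\item[\rm(b)] Every $v\in S$ has a non-neighbor in $L$, and $d_1(u)>d_1(v)$ for each such non-neighbor $u$.
\item[\rm(c)] If $(u,v)$ and $(u',v')$ are different non-adjacent pairs in $L\times S$, then
\begin{equation}\label{eq:four}
Q(u,u')+Q(v,v')>Q(u,v')+Q(u',v).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f_i(\z):=\frac12\z^TA_i\z$.
Call a weighting $\y$ \emph{feasible} if $f_i(\y)\geq f_i(\x)$ for $i=1,2$.
Let $K$ be a smallest support of a feasible weighting, and let $\Delta$ be the simplex of weightings supported in $K$.
Then the boundary of $\Delta$ contains no feasible point.
Let $\y$ maximize $f_1+f_2$ among the feasible points of $\Delta$, and suppose that $K$ is not a clique.

Let $Z$ be the space of vectors supported in $K$ with coordinate sum $0$.
For $\z\in Z$ we have
\[
f_i(\y+\z)=f_i(\y)+\ell_i(\z)+f_i(\z),\qquad\text{where}\quad\ell_i(\z):=\sum_v d_i(v)z_v .
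\]
If $u,v\in K$ are distinct and non-adjacent, then $\w=\e_u-\e_v$ satisfies $f_1(\w)=f_2(\w)=0$.
Hence $\ell_1(\w)\ell_2(\w)<0$, since otherwise moving in the direction $\w$ or $-\w$ leads to a feasible boundary point.
By the maximality of $\y$, no $\z\in Z$ makes both $\ell_1$ and $\ell_2$ positive.
So $\ell_1$ and $\ell_2$ are linearly dependent on $Z$, and therefore $\ell_1+\mu\ell_2=0$ for some $\mu>0$.
This is (a).
For $\psi:=f_1+\mu f_2$ it gives $\psi(\y+\z)=\psi(\y)+\psi(\z)$ for all $\z\in Z$.

\begin{claim}\label{cl:concave}
If $\z\in Z$, $\z\neq\mathbf 0$ and $\ell_1(\z)=0$, then $\psi(\z)<0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:concave}]
Take a non-adjacent pair $u,v\in K$ and a multiple $\w$ of $\e_u-\e_v$ with $\ell_1(\w)=1$.
Replacing $\z$ by $-\z$ if necessary, assume that $\alpha:=\z^TA_1\w\geq0$.
Define
\[
\y(s):=\y+s\z-\frac{s^2f_1(\z)}{1+\alpha s}\,\w
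\]
for $s\geq0$ and for negative $s$ close to $0$. Expanding, we get
\[
f_1(\y(s))=f_1(\y),\qquad
\psi(\y(s))-\psi(\y)=s^2\psi(\z)-\frac{s^3}{1+\alpha s}\,f_1(\z)\,\z^TQ\w .
\]
By the maximality of $\y$ the last expression is at most $0$ for small $|s|$. Thus $\psi(\z)\leq0$.
If $\psi(\z)=0$, then also $f_1(\z)\,\z^TQ\w=0$, because $s$ can have either sign.
In that case both $f_1$ and $f_2$ are constant along the curve $\y(s)$.
As $\z$ and $\w$ are linearly independent, the curve is unbounded as $s\to\infty$.
It therefore meets the boundary of $\Delta$ in a feasible point, a contradiction.
\end{proof}

Order each non-adjacent pair $(u,v)$ in $K$ so that $d_1(u)>d_1(v)$.
For two different such pairs put $\w=\e_u-\e_v$ and $\w'=\e_{u'}-\e_{v'}$, and apply the claim to $\z=\ell_1(\w')\w-\ell_1(\w)\w'$.
We obtain $\ell_1(\w)\ell_1(\w')\,\w^TQ\w'>0$, which is~\eqref{eq:four}.
If $v=u'$, then the left side of~\eqref{eq:four} is $0$, which is impossible.
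So no vertex is second in one pair and first in another.
Let $S$ be the set of second vertices and let $L:=K\setminus S$.
These are cliques, and (b) and (c) hold.
\end{proof}

\section{Maximizing the weight of blue edges}\label{sec:weighted}

We use two simple facts about the colors.
First, a homomorphism maps red edges to red edges. In particular a blue edge stays blue in every subgraph that contains it.
Second, all edges of $K_{r+1}$ are red, since we may permute the colors in a proper coloring of $F$.
Hence an edge is red if it lies in a homomorphic image of $K_{r+1}$. This includes all edges at a looped vertex.

In a weighted graph $(H,\y)$ let $\y(X)$ be the total weight of a set $X$.
Let $d(v)$ be the weight of the neighbors of $v$, let $b(v)$ be the weight of its neighbors along blue edges, and let $D(v):=1-d(v)$.
A vertex is its own neighbor only if it has a loop. Put
\[
\delta:=\sum_vy_vD(v)=1-2f(H,\y),\qquad \beta:=\sum_vy_vb(v)=2f^*(H,\y).
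\]
Note that $f(H,\y)>\pi_r$ means $\delta<1/r$.
When $V(H)$ is partitioned into cliques $L$ and $S$, we write $L_v$ for the neighborhood of $v\in S$ in $L$, and $U:=\bigcap_{v\in S}L_v$.
A subset of $S$ is a \emph{chain} if the sets $L_v$ of its vertices are pairwise comparable by inclusion.
The next lemma is the counterpart of the lemma on non-triangular edges in~\cite{FM17}.

\begin{lemma}\label{lem:structure}
Let $H_0$ be a loopless graph and $\x$ a weighting with $f(H_0,\x)>\pi_r$ and $f^*(H_0,\x)>0$.
Then some induced subgraph $H$ has a weighting $\y$ with $f(H,\y)\geq f(H_0,\x)$ and $f^*(H,\y)\geq f^*(H_0,\x)$, and a partition into cliques $L$ and $S$, such that the following hold for some $\mu,\rho>0$.
\begin{enumerate}
\item[\rm(R1)] $D(v)=\rho+\mu b(v)$ for every vertex $v$. Hence $\delta=\rho+\mu\beta$.
\item[\rm(R2)] $|L|\geq r+1$, so all edges inside $L$ are red. Every vertex of $S$ is on a blue edge.
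\item[\rm(R3)] If $L_v$ and $L_{v'}$ are incomparable, then $vv'$ is blue and all edges from $v$ to $L_v\setminus L_{v'}$ are red.
\item[\rm(R4)] If $u\in L$, $v,v'\in S$, $uv$ is blue and $u\notin L_{v'}$, then $L_{v'}\subsetneq L_v$.
\item[\rm(R5)] For every $v\in S$ the set $\{w\in S:L_w\subseteq L_v\}$ has weight at most $\rho$. In particular every chain, and so every vertex of $S$, has weight at most $\rho$.
\item[\rm(R6)] $|S|+|U|\leq r$.
\end{enumerate}
\end{lemma}

We call a loopless weighted graph \emph{reduced} if it has $\delta<1/r$, $\beta>0$ and properties (R1)--(R6).

\begin{proof}
Let $H$ be a smallest induced subgraph having a weighting that satisfies the two inequalities.
Apply Theorem~\ref{thm:sym} with $G=G_1=H$, where $G_2$ is formed by the blue edges of $H$.
By minimality the resulting $\y$ is positive on all vertices.
The graph $H$ is not complete, since a complete graph with $\delta<1/r$ has more than $r$ vertices and hence no blue edge.
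So we obtain $L$, $S$ and $\mu$.
The entries of $Q$ are $0$ on non-edges, $1$ on red edges and $1+\mu$ on blue edges.

Part (a) of the theorem is (R1), for some real $\rho$.
If $v\in S$ and $u\in L$ are non-adjacent, then $D(v)>D(u)$ by (b), so $b(v)>b(u)\geq0$.
Assign each $v\in S$ to one of its non-neighbors in $L$, and let $X_u$ consist of $u$ and the vertices assigned to $u$.
Every $w\in X_u$ has $D(w)\geq D(u)\geq\y(X_u)$. Therefore
\[
\frac1r>\delta\geq\sum_{u\in L}\y(X_u)^2\geq\frac1{|L|},
\]
which completes the proof of (R2).

For (R3) take $u\in L_v\setminus L_{v'}$ and $u'\in L_{v'}\setminus L_v$.
Inequality~\eqref{eq:four} for the pairs $(u,v')$ and $(u',v)$ reads $1+Q(v,v')>Q(u,v)+Q(u',v')$.
So $vv'$ is blue and $uv$ is red.
In (R4) we have $u\in L_v\setminus L_{v'}$, and the two sets are comparable by (R3). This proves (R4).

In (R5) we may assume that $L_v$ is maximal under inclusion. Take $u\in L\setminus L_v$.
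By (R4) there is no blue edge at $u$, so $\rho=D(u)>0$.
No vertex $w$ with $L_w\subseteq L_v$ is adjacent to $u$, and (R5) follows.

Finally take $v\in S$ with $L_v$ minimal, and a blue edge $vw$.
If $w\in L$, then $w\in U$ by (R4).
So the clique $S\cup U$ contains a blue edge, and it has at most $r$ vertices.
\end{proof}

\begin{lemma}\label{lem:pattern}
If $H$ is a loopless graph and $f(H,\y)\geq\lambda>\pi_r$, then $f^*(H,\y)\leq\varphi_F(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure} we may assume that $(H,\y)$ is reduced, so $|S|\leq r$.
Divide $L$ into classes according to the neighborhood in $S$.
Contract each class with at least $r+1$ vertices to one looped vertex, which receives the weight of the class.
Call the new graph $P$. The value of $f$ has not decreased.

An edge of $H$ that meets a contracted class lies in a $K_{r+1}$, so no blue edge is affected.
Every homomorphism $F\to P$ lifts to $H$: distribute the vertices sent to a looped vertex among $r+1$ vertices of its class, according to a proper $(r+1)$-coloring of $F$.
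So the blue edges of $H$ are blue in $P$, and $f^*$ has not decreased either.

Suppose that $P$ has two looped vertices.
When weight is moved between them, $f$ changes linearly and $f^*$ does not change.
So we can move all their weight to one of them and delete the other, without decreasing $f$ or $f^*$.
Repeating this gives a pattern.
\end{proof}

\section{The asymptotic formula}\label{sec:main}

To pass from weighted graphs to $F$-edges we need two more lemmas.
The first shows that the non-increasing function $\varphi_F$ is continuous. It plays the role of the exchange lemma in~\cite{GL18}.

\begin{lemma}\label{lem:cont}
If $\gamma>0$ and $\pi_r+\gamma\leq\lambda\leq\lambda'\leq\min\{1/2,\lambda+\gamma^2/2\}$, then $\varphi_F(\lambda')\geq\varphi_F(\lambda)-\gamma$.
\end{lemma}

\begin{proof}
We may assume $\varphi_F(\lambda)>\gamma$.
Let $(P,\y)$ attain $\varphi_F(\lambda)$, so that $\delta\leq1/r-2\gamma$.
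Put $X:=\{v:D(v)\geq\delta+\gamma\}$.
Suppose that $\y(X)<\gamma$. Then any $r$ vertices outside $X$ have a common neighbor outside $X$.
So every edge disjoint from $X$ extends greedily to a homomorphic image of $K_{r+1}$, and is red.
This gives $f^*(P,\y)\leq\y(X)<\gamma$, a contradiction. Hence $\y(X)\geq\gamma$.

Let $\z$ be the restriction of $\y$ to $X$, divided by $\y(X)$.
Then $\y':=\y+\gamma(\y-\z)$ is a weighting with $\y'\geq\y-\gamma\z\geq\mathbf0$, so $f^*(P,\y')\geq f^*(P,\y)-\gamma$.
With $\overline D:=\sum z_vD(v)\geq\delta+\gamma$ we have
\[
1-2f(P,\y')=\delta+2\gamma(\delta-\overline D)+\gamma^2\bigl(\delta-2\overline D+1-2f(P,\z)\bigr)\leq\delta-\gamma^2 .
\]
Thus $f(P,\y')\geq\lambda'$.
\end{proof}

The second lemma replaces copies of $F$ by homomorphisms.
As in~\cite{GHV19}, we use the theorem of Erd\H os~\cite{Erdos64} that a $j$-uniform hypergraph on $N$ vertices has $O(N^{j-k^{1-j}})$ edges if it contains no complete $j$-partite hypergraph with parts of size $k$.
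Put $k:=|V(F)|$ and $\eta:=k^{-k}/2$.

\begin{lemma}\label{lem:sample}
Let $G$ have $n$ vertices and $e$ edges, of which $M$ are not $F$-edges.
Let $X$ consist of $m=\lfloor n^\eta\rfloor$ independent uniformly random vertices, and let $\x$ be the uniform weighting on $X$.
Then with probability $1-o(1)$ these vertices are distinct and
\[
f(G[X],\x)\geq e/n^2-m^{-1/3},\qquad f^*(G[X],\x)\geq M/n^2-m^{-1/3}.
\]
\end{lemma}

\begin{proof}
Fix an edge $aa'$ of $F$ and a surjection $\theta:V(F)\to\{1,\dots,j\}$, $j\geq 2$.
Call a sequence $(v_1,\dots,v_j)$ of distinct vertices \emph{bad} if $w\mapsto v_{\theta(w)}$ is a homomorphism $F\to G$ under which the image of $aa'$ is not an $F$-edge.
There are no $k$-element sets $W_1,\dots,W_j$ such that all sequences in $W_1\times\dots\times W_j$ are bad.
Indeed, such sets would be disjoint, and we could embed $F$ by sending $\theta^{-1}(i)$ injectively into $W_i$. The image of $aa'$ would then be an $F$-edge.

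View the bad sequences as a hypergraph on $j$ disjoint copies of $V(G)$.
By the theorem of Erd\H os, the expected number of bad sequences in $X$ is $O(m^kn^{-k^{1-k}})=o(1)$.
There are boundedly many choices of $aa'$ and $\theta$.
So with probability $1-o(1)$ every edge of $G[X]$ that is not an $F$-edge of $G$ is blue in $G[X]$.

The chosen vertices are distinct with probability $1-O(m^2/n)$.
For any graph on $V(G)$, the number of pairs of chosen vertices that are edges of it has variance $O(m^3)$.
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps:=\eta/7$, $\gamma:=n^{-\eps}/2$ and $\lambda:=e/n^2\geq\pi_r+2\gamma$.
For large $n$ we have $m^{-1/3}\leq\gamma^2/2$.
For any $G$ as in Lemma~\ref{lem:sample}, Lemmas~\ref{lem:sample}, \ref{lem:pattern} and~\ref{lem:cont} give
\[
M/n^2\leq\varphi_F(\lambda-\gamma^2/2)+\gamma^2/2\leq\varphi_F(\lambda)+2\gamma .
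\]
This is the lower bound on $h(n,e,F)$.

For the upper bound put $\lambda':=\lambda+C/n$, where $C=C(r)$ is a large constant.
If $\lambda'>1/2$, then $\varphi_F(\lambda)\leq\varphi_F(1/2)+\gamma=\gamma$, and the bound $h(n,e,F)\leq e$ is enough.
Otherwise blow up a weighted pattern that attains $\varphi_F(\lambda')$.
This graph has at least $e$ edges, and at least $(\varphi_F(\lambda)-\gamma)n^2-O(n)$ of them are blue.
The blue edges contain no $K_{r+1}$, so their number is at most $t_r(n)<e$.
Delete red edges until $e$ edges remain.
\end{proof}

\section{Closed formulas and projective planes}\label{sec:explicit}

Upper bounds on $\varphi_F$ can be read off from reduced graphs.
Indeed, suppose that $(P,\y)$ attains $\varphi_F(\lambda)>0$.
Replace the looped vertex, if there is one, by a clique of $N$ vertices with equal weights.
This lowers $f$ by at most $1/(2N)$, and blue edges stay blue.
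Letting $N\to\infty$ and applying Lemma~\ref{lem:structure}, we get
\begin{equation}\label{eq:approx}
\text{a sequence of reduced graphs with } f\geq\lambda-o(1)\text{ and }f^*\geq\varphi_F(\lambda).
\end{equation}

In a reduced graph put $t:=1+\mu$. By (R1), every vertex $v$ satisfies
\begin{equation}\label{eq:one}
1=\rho+d(v)+\mu b(v)\leq\rho+t\,d(v).
\end{equation}
Let $d(v,v')$ be the weight of the common neighbors of $v$ and $v'$.
Since $d(v)+d(v')\leq1+d(v,v')$,
\begin{equation}\label{eq:two}
1\leq2\rho+d(v,v')+\mu\bigl(b(v)+b(v')\bigr).
\end{equation}

\begin{claim}\label{cl:common}
If no blue edge meets $L$, then $d(v,v')\leq(r-2)\rho$ for every blue edge $vv'$.
\end{claim}

\begin{proof}
Let $W:=L_v\cap L_{v'}$, and let $W'$ be the set of vertices in $S\setminus\{v,v'\}$ that are adjacent to all of $W$.
Then $\{v,v'\}\cup W\cup W'$ is a clique, so $|W|+|W'|\leq r-2$.
We have $d(v,v')\leq\sum_{u\in W}D(u)+\y(W')$, and the claim follows from (R1) and (R5).
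\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We begin with the lower bounds.
All edges of $P_{p,s}$ that meet $S$ are blue in the following three situations.
For $P_{0,r}$ this holds for all connected $F$, because $S$ is a component isomorphic to $K_r$.
For $P_{r-1,1}$ it holds for $F$ as in (b), because the vertex of $S$ has neighborhood $K_{r-1}$.
For $P_{1,2}$ it holds for the wheels in (c). Here the hub cannot be mapped to $S$, whose vertices have bipartite neighborhoods. If the hub is mapped to $L$, then the rim is mapped to a non-bipartite component of its neighborhood, which avoids $S$.

In these situations $\varphi_F\geq g_{p,s}$.
To see this, write $\Lambda=\Lambda_{p,s}$.
As $\Lambda(1)\leq r$ and $0<1-2\lambda<1/r$, the maximum defining $g:=g_{p,s}(\lambda)$ is attained at some $t>1$.
The function $2g\,(t'-1)+1/\Lambda(t')$ has its minimum $1-2\lambda$ at $t'=t$, so $2g=\Lambda'(t)/\Lambda(t)^2$.
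Put $c:=1/\Lambda(t)$.
Give weight $c/s$ to each vertex of $S$, weight $tc$ to each unlooped vertex of $L$, and the remaining weight $1-(1+pt)c\geq0$ to the looped vertex.
Then $\beta=\Lambda'(t)c^2=2g$, and $D(v)=c+(t-1)b(v)$ for every $v$.
Hence $\delta=c+(t-1)\beta=1-2\lambda$, as required.

We turn to the upper bounds.
The function $g_{p,s}$ is decreasing and convex, hence continuous, on $(\pi_r,1/2)$.
By~\eqref{eq:approx}, to prove $\varphi_F\leq g_{p,s}$ it is enough to show that every reduced graph satisfies
\begin{equation}\label{eq:goal}
\delta\geq(t'-1)\beta+1/\Lambda_{p,s}(t')\quad\text{for some }t'>1.
\end{equation}
By (R1), this holds with $t'=t=1+\mu$ whenever $1/\rho\leq\Lambda_{p,s}(t)$.

\medskip\noindent
{\it The upper bound in} (a).\quad
Suppose that $v\in S$ has a neighbor $u\in L$, and let $vw$ be a blue edge.
Map the five vertices of the path to $u,v,w,v,u$.
The path has at most two neighbors in the rest of $F$. Since $|L|\geq r+1\geq3$, the rest can be mapped into $L$ so that these neighbors avoid $u$.
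This makes $vw$ red, a contradiction.
So all $L_v$ are empty, and $\y(S)\leq\rho$ by (R5).
The heaviest vertex of $S$ has $d(v)\leq(1-1/r)\rho$ by (R6), and~\eqref{eq:one} gives $1/\rho\leq\Lambda_{0,r}(t)$.

\medskip\noindent
{\it The bound $\varphi_F\leq g_{r-1,1}$.}\quad
An edge that is blue for $F$ is blue for $K_{r+1}$, so we may take $F=K_{r+1}$.
Note that $\Lambda_{r-1,1}(t)=1+(r-1)t^2\geq r+2(r-1)\mu$.
Let $S_0$ be the set of vertices of $S$ that lie in no $K_{r+1}$.
A vertex of $U$ is adjacent to all other vertices, so its blue edges end in $S_0$.

\paragraph{Case 1.} $S_0\neq\emptyset$.

Let $v\in S_0$. All edges at $v$ are blue, so by (R3) the set $L_v$ is comparable with every $L_w$.
In particular $S_0$ is a chain.
If $L_w\subseteq L_v$, then $w\in S_0$, because $v$ can be added to any clique containing $w$.
So we can choose $v\in S_0$ with $L_v=U$.
Each $u\in U$ has $y_u=D(u)\leq\rho+\mu\,\y(S_0)\leq t\rho$.
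By (R5) and (R6) we get $d(v)\leq(r-1)t\rho$, and~\eqref{eq:one} gives $1/\rho\leq1+(r-1)t^2$.

\paragraph{Case 2.} No blue edge meets $L$.

Here $b(v)\leq(r-1)\rho$ for all $v\in S$.
Claim~\ref{cl:common} and~\eqref{eq:two} give $1/\rho\leq r+2(r-1)\mu$.

\paragraph{Case 3.} $S_0=\emptyset$, and there is a blue edge $u_0w_0$ with $u_0\in L$.

Now no blue edge meets $U$.
For $v\in S$ put $T_v:=\{w\in S:L_w\supseteq L_v\}$.
Together with a $K_{r+1}$ through $v$, this set forms a clique.
So $T_v$ spans no blue edge, it is a chain by (R3), and $\y(T_v)\leq\rho$.
If $u\in L\setminus L_v$, then the blue edges at $u$ end in $T_v$ by (R4).
Thus $D(u)\leq t\rho$ for every $u\in L$.

As $u_0w_0$ is blue, $|L_{w_0}|\leq r-1$.
Since $u_0\notin U$, (R4) gives a vertex $v$ with $L_v\subsetneq L_{w_0}$. Choose it with $L_v$ minimal.
By (R4) a blue edge from $v$ to $L$ would end in $U$. So there is none, and $b(v)\leq(r-1)\rho$.
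Moreover
\[
d(v)\leq\sum_{u\in L_v}D(u)+\y(T_v)\leq(r-2)t\rho+\rho .
\]
Now~\eqref{eq:one} gives $1/\rho\leq r+(2r-3)\mu$. This finishes the proof of $\varphi_F\leq g_{r-1,1}$ and of (b).

\medskip\noindent
{\it The upper bound in} (c).\quad
Here $r=3$, $|L|\geq4$, $|S|+|U|\leq3$, and $\Lambda:=\Lambda_{1,2}(t)=\frac52+\frac52\mu+\mu^2$.
It is enough to prove
\begin{equation}\label{eq:wheel}
1/\rho\leq\max\{\Lambda,\ 3+3\mu/2\}.
\end{equation}
Indeed, if $\Lambda<1/\rho\leq3+3\mu/2$, then $\mu<1/2$ and $\rho\geq1/3-\mu/6$.
So $1/3>\delta\geq1/3-\mu(1/6-\beta)$.
It follows that $\beta<1/6$ and $\delta\geq\beta/2+1/4$, which is~\eqref{eq:goal} with $t'=3/2$.

The rim can be mapped onto any closed walk of length five. This gives three rules, where $v,v'\in S$ and $u,u',a,a'$ are distinct vertices of $L$.
\begin{enumerate}
\item[(W1)] If $|L_v|\geq2$, then all edges from $v$ to $L$ are red. For $u,u'\in L_v$ use the hub $u'$ and the closed walk $vuaa'uv$.
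\item[(W2)] If $L_v$ and $L_{v'}$ are incomparable, then they are disjoint. Otherwise take $u\in L_v\cap L_{v'}$, $a\in L_v\setminus L_{v'}$ and $a'\in L_{v'}\setminus L_v$. The hub $u$ and the cycle $vau'a'v'v$ make $vv'$ red, contrary to (R3).
\item[(W3)] If $vv'$ is blue and $u\in L_v\cap L_{v'}$, then $|L_v|\leq2$. Otherwise take $a,a'\in L_v$ and use the hub $v$ and the closed walk $v'uaa'uv'$.
\end{enumerate}

\paragraph{Case 1.} There is a blue edge $uw$ with $u\in L$.

By (W1) we have $L_w=\{u\}$, and by (R4) every $L_v$ contains $u$ or is empty.
Suppose that some $L_v$ is empty. Then $S$ is a chain because $|S|\leq3$, and~\eqref{eq:one} for $v$ gives $1/\rho\leq1+t\leq\Lambda$.

So let $u\in U$. Then $|S|\leq2$, the set $S$ is a chain, and $y_u=D(u)\leq t\rho$.
If some $v$ with $L_v=\{u\}$ has $\y(S\setminus\{v\})\leq\rho/2$, then~\eqref{eq:one} gives $1/\rho\leq1+t(t+1/2)=\Lambda$.
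Otherwise $S=\{v,w\}$ with $|L_v|\geq2$ and $y_w<\rho/2$.
The edge $vw$ is blue by (R2) and (W1), so $L_v=\{u,u'\}$ by (W3).
From (R1) we get $y_u=\rho+\mu y_w$ and $y_{u'}=\rho-y_w$.
The equality in~\eqref{eq:one} for $v$ reads $1=3\rho+2\mu y_w$, so $1/\rho\leq3+\mu$.

\paragraph{Case 2.} No blue edge meets $L$, and $\y(S)\leq\rho$.

Some blue edge has $b(v)+b(v')\leq4\rho/3$: take the two heaviest vertices if $S$ is a blue triangle, and any blue edge otherwise.
Claim~\ref{cl:common} and~\eqref{eq:two} give $1/\rho\leq3+4\mu/3$.

\paragraph{Case 3.} No blue edge meets $L$, and $\y(S)>\rho$.

By (R5) none of the sets $L_v$ contains all the others.
So there are incomparable sets $L_v$ and $L_{v'}$, and they are disjoint by (W2).
If $|S|=2$, then~\eqref{eq:two} gives $1/\rho\leq2+2\mu\leq\Lambda$.
Let $S=\{v,v',w\}$.
If
\begin{equation}\label{eq:small}
y_{v'}+y_w\leq\rho\quad\text{and}\quad y_w\leq\rho/2,
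\end{equation}
then~\eqref{eq:two} gives $1\leq2\rho+y_w+\mu(y_v+y_{v'}+2y_w)\leq(\frac52+\frac52\mu)\rho$, and we are done.

Suppose that $L_w$ is incomparable with one of the other two sets, say $L_v$.
A vertex $u\in L_v$ is adjacent to neither $v'$ nor $w$, so $y_{v'}+y_w\leq D(u)=\rho$.
Exchanging $v'$ and $w$ if necessary, we have~\eqref{eq:small}.
If $L_w$ is comparable with both sets, then $L_w\subseteq L_v\cap L_{v'}=\emptyset$.
By (R5) we have $y_v+y_w\leq\rho$ and $y_{v'}+y_w\leq\rho$.
So either~\eqref{eq:small} holds, or $d(w)=y_v+y_{v'}\leq\rho$ and~\eqref{eq:one} gives $1/\rho\leq1+t$.
This proves~\eqref{eq:wheel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose first that a plane of order $q$ exists.
Let $S$ be its set of lines, and let $L$ consist of its points and one looped vertex.
Make $S$ and $L$ cliques, and join each line to its points. This is a pattern.
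A clique meeting $S$ has no loop, and it lies in $S$ or has at most $q+2\leq r$ vertices.
So a homomorphism from $F_q$ maps $K_{r+1}$ into $L$.
It cannot map $x_1$ to $S$, since a line has only $q+1$ points. It cannot map both $x_3$ and $x_4$ to $S$, since two lines have only one common point.
Hence all edges inside $S$ are blue.
Give weight $c_0/r$ to each line, $(q+1)c_0/r$ to each point, and the rest to the looped vertex. This is possible because $c_0\leq1-2\lambda<1/r$.
Then
\[
\delta=2c_0(1-c_0)+\frac{c_0^2}r-\frac{(q+1)^2c_0^2}{r}=1-2\lambda,
\]
and so $\varphi_{F_q}(\lambda)\geq\pi_rc_0^2$.

Next consider any reduced graph for $F_q$.
The clique of $F_q$ can be mapped to any $r+1$ vertices of $L$, and each of the edges $x_1x_2$ and $x_3x_4$ can be folded into the clique.
We can send $x_1$ to any vertex of $L$, or to any $v\in S$ with $|L_v|\geq q+2$, and then $x_2$ to any neighbor of it.
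So no blue edge meets $L$, and by (R2) we have $|L_v|\leq q+1$ for all $v\in S$.
Using $x_3x_4$ we see that $|L_v\cap L_{v'}|\leq1$ for every blue edge $vv'$.

Put $c:=\y(S)$, and let $c_u$ be the weight of the neighbors of $u\in L$ in $S$.
We have $c-c_u\leq D(u)=\rho<1/r$. Averaging over $u\in L$ gives $c\bigl(1-\frac{q+1}{r+1}\bigr)\leq\frac1r$, so
\begin{equation}\label{eq:c}
c\leq\frac8{5r}.
\end{equation}
Since $y_u^2-2y_uc_u\geq-c_u^2$, we also have
\begin{equation}\label{eq:design}
\begin{split}
\delta&=\sum_{v\in S}y_v^2+\sum_{u\in L}\bigl(y_u^2+2y_u(c-c_u)\bigr)\\
&\geq2c(1-c)+\sum_{v\in S}y_v^2-\sum_{(v,v')\in S^2}|L_v\cap L_{v'}|\,y_vy_{v'} .
\end{split}
\end{equation}

Now suppose that $\varphi_{F_q}(\lambda)\geq\pi_rc_0^2$, and take the sequence~\eqref{eq:approx}.
On a subsequence, the set $S$, the colors of its edges and the numbers $|L_v\cap L_{v'}|$ are constant, and the weights on $S$ converge.
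From here on $y_v$, $c$ and $\beta$ denote the limits.
Then~\eqref{eq:c} holds, and the last line of~\eqref{eq:design} is at most $1-2\lambda$.
As $|S|\leq r$, we have $\sum_{v\in S}y_v^2\geq c^2/r$ and
\[
(1-1/r)c_0^2\leq2\varphi_{F_q}(\lambda)\leq\beta\leq(1-1/r)c^2 .
\]
In particular $c\geq c_0$.
The last sum in~\eqref{eq:design} is at most $(q+1)c^2-q\beta$.
With $\kappa:=q+3-1/r$ we obtain
\[
1-2\lambda\geq2c-\kappa c^2+q(1-1/r)c_0^2=1-2\lambda+(c-c_0)\bigl(2-\kappa(c+c_0)\bigr).
\]
By~\eqref{eq:c}, $\kappa(c+c_0)\leq13(q+3)/(5r)\leq13/7$.
Hence $c=c_0$, and equality holds throughout.
Thus $\varphi_{F_q}(\lambda)=\pi_rc_0^2$, and $S$ is a blue clique of $r$ vertices with equal weights.
Moreover each $L_v$ has $q+1$ elements, and any two of these sets have exactly one element in common.

By (R6) no element lies in all the sets $L_v$.
The sets through an element meet a set avoiding it in distinct elements, so there are at most $q+1$ of them.
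Each $L_v$ meets $q^2+q$ other sets, so every element of $\bigcup L_v$ is in exactly $q+1$ sets.
Hence the union has $r$ elements, and the sets through any one element cover it.
The sets $L_v$ are therefore the lines of a projective plane of order $q$.
\end{proof}

\section{One edge above the Tur\'an number}\label{sec:threshold}

In this section we prove Theorem~\ref{thm:threshold}.
Following the approach of~\cite{GHV19} to odd cycles, we separate graphs with many copies of $K_{r+1}$ from those close to $T_r(n)$.
We use a standard consequence of the removal lemma~\cite{EFrR86} and the stability theorem~\cite{Sim68}: an $n$-vertex graph with at least $t_r(n)$ edges and $o(n^{r+1})$ copies of $K_{r+1}$ differs from $T_r(n)$ in $o(n^2)$ pairs.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
There are three constructions with $t_r(n)+1$ edges.
First, blow up an optimal pattern for $\lambda$ slightly above $\pi_r$ and delete red edges. This leaves $(\varphi_F^+-o(1))n^2$ edges that are not $F$-edges.
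Second, add an edge to a class of $T_r(n)$. Every copy of $F$ uses it as a critical edge.
If all critical edges are dominating, then no other vertex of this class is in a copy of $F$. These vertices meet $(r-1)n^2/r^2-O(n)$ edges.
Third, add to $T_r(n-1)$ a vertex $x$ with $\lceil n/r\rceil-2$ non-neighbors, spread evenly over the classes.
Every copy of $F$ uses $x$ as a critical vertex.
If the non-neighbors of each critical vertex are independent, then the $\pi_rn^2/r^2-O(n)$ edges between non-neighbors of $x$ are not $F$-edges.
This proves the upper bound.

For the lower bound, suppose that for some fixed $\xi>0$ and arbitrarily large $n$ there is a graph $G$ with more than $t_r(n)$ edges, of which $M\geq(\max\{\varphi_F^+,\sigma_F\}+2\xi)n^2$ are not $F$-edges.
We pass to subsequences freely.

\begin{claim}\label{cl:degree}
We may assume that $G$ has minimum degree at least $(1-1/r-o(1))n$, if we replace $2\xi$ by $\xi$.
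\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:degree}]
Fix $0<\gamma<\xi$.
As long as the current graph, of order $n'$, has a vertex of degree less than $(1-1/r-\gamma)n'$, delete that vertex.
Each step increases the excess over the Tur\'an number by at least $\gamma n'-1$.
After $\lfloor\gamma n\rfloor$ steps the excess would be $\Omega(n^2)$, and at least $(\varphi_F^++\xi)n^2$ of the remaining edges would not be $F$-edges.
This contradicts Theorem~\ref{thm:main}, so the process stops earlier.
Now let $\gamma$ tend to $0$ slowly.
\end{proof}

\begin{claim}\label{cl:few}
$G$ has $o(n^{r+1})$ copies of $K_{r+1}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:few}]
Suppose that it has $\Omega(n^{r+1})$ copies, and take $X$ and $\x$ from Lemma~\ref{lem:sample}.
With probability $1-o(1)$ the graph $H=G[X]$ also contains a $K_{r+1}$ and, by Chernoff's bound, has $D(v)\leq1/r+o(1)$ for all $v$.
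Let $\z$ be the uniform weighting of this clique, and put $\y:=(1-s)\x+s\z$ for a small fixed $s>0$.
Then
\[
1-2f(H,\y)\leq\frac{1-s^2}{r}+\frac{s^2}{r+1}+o(1)<\frac1r,
\]
and $f^*(H,\y)\geq(1-s)^2(\varphi_F^++\xi)-o(1)>\varphi_F^+$.
This contradicts Lemma~\ref{lem:pattern}.
\end{proof}

So $G$ differs from $T_r(n)$ in $o(n^2)$ pairs.
Take a partition $V_1,\dots,V_r$ with as many crossing edges as possible.
Then $|V_i|=(1/r+o(1))n$, the classes span $o(n^2)$ edges, and at most $\theta^2n^2$ crossing pairs are missing for some positive $\theta=o(1)$.
Call a vertex \emph{typical} if it has at most $\theta n$ non-neighbors outside its class.
All but $o(n)$ vertices are typical, so all but $o(n^2)$ edges join typical vertices of different classes. We call these edges typical as well.

We use the following greedy embedding.
Let $W_i\subseteq V_i$ be sets of size $\Omega(n)$, and let a fixed graph $F'$ be properly colored with $1,\dots,r$.
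An edge of $F'$ with colors $i,j$ can be mapped to any typical edge between $V_i$ and $V_j$. This extends to an embedding of $F'$ in which, for each $l$, the other vertices of color $l$ go to typical vertices of $W_l$.

\paragraph{Case 1.} Some vertex $x$ has $\Omega(n)$ neighbors in its own class.

By the choice of the partition, all the sets $W_i:=N(x)\cap V_i$ have size $\Omega(n)$.
The set $Y:=V(G)\setminus N(x)$ has at most $(1/r+o(1))n$ vertices.
Let $a$ be a critical vertex of $F$. We map $a$ to $x$ and embed $F-a$ into $G-x$, permuting the colors as needed.
This shows that all typical edges avoiding $Y$ are $F$-edges, so $M\leq(r-1)n^2/r^2+o(n^2)$.

If some critical edge is not dominating, let $a$ be one of its ends.
Then $a$ has a non-neighbor, which is not isolated. So $F-a$ has an edge with at most one end adjacent to $a$.
Using this edge we see that the typical edges of $G-x$ with at most one end in $Y$ are $F$-edges.
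Hence $M\leq\pi_r|Y|^2+o(n^2)\leq\pi_rn^2/r^2+o(n^2)$.
If two non-neighbors of some critical vertex are adjacent, then all typical edges of $G-x$ are $F$-edges and $M=o(n^2)$.
In every case $M\leq(\sigma_F+o(1))n^2$, a contradiction.

\paragraph{Case 2.} The maximum degree inside the classes is $o(n)$.

Since $G$ has more than $t_r(n)$ edges, some class, say $V_1$, contains an edge $xx'$.
Let $W_1:=V_1\setminus\{x,x'\}$, and for $i\geq2$ let $W_i$ be the set of common neighbors of $x$ and $x'$ in $V_i$.
By Claim~\ref{cl:degree} we have $|V_i\setminus W_i|=o(n)$.
Let $aa'$ be a critical edge of $F$.
Delete it and color the remaining graph properly with $r$ colors. Then $a$ and $a'$ have the same color, say $1$.
Map $aa'$ to $xx'$ and embed $F':=F-a-a'$ into the sets $W_i$.
If $F'$ has an edge with colors $i,j$, this shows that all but $o(n^2)$ edges between $V_i$ and $V_j$ are $F$-edges.

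Such an edge exists for all $j>i\geq2$. Otherwise we could merge these two colors and give the free color to $a$, and $F$ would be $r$-colorable.
So $M\leq(r-1)n^2/r^2+o(n^2)$.
Now suppose that $aa'$ can be chosen with a vertex $w$ adjacent to neither $a$ nor $a'$.
Either $w$ has a neighbor of color $1$, or we may give $w$ the color $1$.
In both cases $F'$ has an edge with an end of color $1$.
Permuting the colors $2,\dots,r$ we get $M=o(n^2)$.
Again $M\leq(\sigma_F+o(1))n^2$, and this contradiction completes the proof.
\end{proof}

\section{Further problems}\label{sec:further}

Our results are asymptotic.
The exponent $\eps$ in Theorem~\ref{thm:main} has to depend on $F$, because for every $\eps>0$ there are graphs $F$ whose Tur\'an number exceeds $\pi_rn^2+n^{2-\eps}$ for large $n$.
It would be interesting to know for which $F$ the error is $O(n)$, and to find the exact value of $h(n,e,F)$ for wheels.
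Another problem is to list the finitely many functions $\varphi_F$ with $\chi(F)=4$.
Theorem~\ref{thm:plane} shows that the bound $|S|\leq r$ in the definition of a pattern cannot be lowered in general. We do not know whether $|L|$ can be bounded by a polynomial in $r$.

\medskip\noindent
{\it A remark on a second jump.}\quad
The term $\sigma_F$ in Theorem~\ref{thm:threshold} is needed.
Let $F$ consist of two triangles with a common edge and a pendant edge at one end of it.
The common edge is the only critical edge and it is dominating, so $\sigma_F=1/4$.
On the other hand, all edges meeting a triangle are red.
So in a reduced graph $|L_v|\leq1$ for all $v\in S$, and some vertex of $L$ has no neighbor in $S$.
This gives $\y(S)\leq\rho<1/2$ and $\varphi_F^+\leq1/16$.
Thus $h(n,e,F)$ is $o(n^2)$ for $e=t_2(n)+1$, but at least $(3/16-o(1))n^2$ for $e\geq n^2/4+n^{2-\eps}$.
We have not determined what happens in between.

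\medskip\noindent
{\it A remark on hypergraphs.}\quad
The first assertion of Theorem~\ref{thm:sym} also holds for two hypergraphs $G_1,G_2$, with $f_i(\y)=\sum_{E\in G_i}\prod_{v\in E}y_v$ and with $G$ the graph of the pairs covered by their edges.
Choose $\y$ as before, and let $d_i(v)$ be the partial derivative $\partial_vf_i(\y)$.
The proof of (a) and the ordering of the non-adjacent pairs are unchanged.
Suppose that $(u,v)$ and $(v,v')$ are both ordered pairs.
Then $\z=\alpha(\e_u-\e_v)+\alpha'(\e_{v'}-\e_v)$ has $\ell_1(\z)=\ell_2(\z)=0$ for some $\alpha,\alpha'>0$.
Hence $f_i(\y+s\z)=f_i(\y)+s^2\alpha\alpha'\,\partial_u\partial_{v'}f_i(\y)\geq f_i(\y)$ for all $s$, which leads to a feasible boundary point, a contradiction.
This may help with the hypergraph versions of the problem raised in~\cite{FM17}.

\begin{thebibliography}{99}

\bibitem{Erdos64}
P.~Erd\H os.
\newblock On extremal problems of graphs and generalized graphs.
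\newblock {\em Israel J. Math.} 2, 183--190, 1964.

\bibitem{EFR92}
P.~Erd\H os, R.~J. Faudree, and C.~C. Rousseau.
\newblock Extremal problems involving vertices and edges on odd cycles.
\newblock {\em Discrete Math.} 101, 23--31, 1992.

\bibitem{EFrR86}
P.~Erd\H os, P.~Frankl, and V.~R\"odl.
\newblock The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\newblock {\em Graphs Combin.} 2, 113--121, 1986.

\bibitem{FM17}
Z.~F\"uredi and Z.~Maleki.
\newblock The minimum number of triangular edges and a symmetrization method for multiple graphs.
\newblock {\em Combin. Probab. Comput.} 26, 525--535, 2017. {\tt arXiv:1411.0771}.

\bibitem{FMms}
Z.~F\"uredi and Z.~Maleki.
\newblock A proof and a counterexample for a conjecture of Erd\H os concerning the minimum number of edges in odd cycles.
\newblock Manuscript, as described in~\cite{FM17,GHV19}.

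\bibitem{GL18}
V.~Gruslys and S.~Letzter.
\newblock Minimizing the number of triangular edges.
\newblock {\em Combin. Probab. Comput.} 27, 580--622, 2018. {\tt arXiv:1605.00528}.

\bibitem{GHV19}
A.~Grzesik, P.~Hu, and J.~Volec.
\newblock Minimum number of edges that occur in odd cycles.
\newblock {\em J. Combin. Theory Ser. B} 137, 65--103, 2019. {\tt arXiv:1605.09055}.

\bibitem{MS65}
T.~S. Motzkin and E.~G. Straus.
\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock {\em Canad. J. Math.} 17, 533--540, 1965.

\bibitem{Sim68}
M.~Simonovits.
\newblock A method for solving extremal problems in graph theory, stability problems.
\newblock In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, 279--319. Academic Press, New York, 1968.

\bibitem{Tarski}
A.~Tarski.
\newblock {\em A decision method for elementary algebra and geometry}.
\newblock University of California Press, Berkeley, 1951.

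\bibitem{Zykov49}
A.~A. Zykov.
\newblock On some properties of linear complexes (in Russian).
\newblock {\em Mat. Sbornik N.S.} 24(66), 163--188, 1949.

\end{thebibliography}

\end{document}
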